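\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\DeclareMathOperator{\rk}{rk}

\title{Families of curves with ample Hodge bundle and Higgs field of prescribed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Alonso and Torelli proved that every curve of genus $g\geq2$ lies in a non-isotrivial semistable family over a projective curve for which the kernel $\cK$ of the Higgs field has any given rank $r<g$, while the flat bundle $\cU$ has rank at most $\frac{g+1}{2}$. We give a short proof, in which both ranks are read off from one Laurent expansion at a ramification point. It shows moreover that one can always achieve $\cU=0$.
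\end{abstract}

\maketitle

\section{Introduction and notations}

Let $f\colon\cC\to B$ be a semistable family of complex curves of genus $g$ over a smooth connected projective curve. Where $f$ is smooth, the Hodge bundle $f_*\omega_f$ is a subbundle of $R^1f_*\bC\otimes\cO_B$, on which the Gau\ss-Manin connection $\nabla$ acts by differentiating periods. Reducing $\nabla$ modulo $f_*\omega_f$ gives the Higgs field $\theta\colon f_*\omega_f\to R^1f_*\cO_\cC\otimes\omega_B$. The \emph{kernel bundle} is $\cK=\ker\theta$, and the \emph{flat bundle} $\cU\subseteq\cK$ is spanned by the local sections of $f_*\omega_f$ annihilated by $\nabla$. Both extend to subbundles over all of $B$, and $\cU$ is then the unitary summand in the Fujita decomposition $f_*\omega_f=\cU\oplus\cA$, with $\cA$ ample (see \cite{Fuj78,CD17} and \cite[Section 2]{GST19}). In particular their ranks can be computed over any disk of regular values of $f$.

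This note gives an elementary proof of the following statement.

\begin{theorem}\label{thm:main}
Fix a smooth projective curve $C$ of genus $g\geq2$ and an integer $0\leq r<g$. Then $C$ is a fibre of a non-isotrivial semistable family $f\colon\cC\to B$ over a smooth projective curve, with $\rk\cK=r$ and $\cU=0$. In particular $\rk\cU\leq\frac{g+1}{2}$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $1\leq d\leq g$, every smooth projective curve of genus $g\geq2$ is a fibre of a semistable family over a projective curve whose Hodge bundle is ample and whose Higgs field has generic rank $d$.
\end{corollary}

With the bound $\rk\cU\leq\frac{g+1}{2}$ in place of $\cU=0$, Theorem \ref{thm:main} is the main result of Gonz\'alez-Alonso and Torelli \cite[Theorem 1.1]{GT21}. They obtain $\cU=0$ when the Jacobian of $C$ is simple \cite[Corollary 1.2]{GT21}. We keep their basic idea, which is to map $C$ to $\bP^1$ and move $g-r$ branch points whose ramification points form a \emph{rigid} divisor $D$, meaning that $h^0(\cO_C(D))=1$.

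Their proof first builds a covering ramified along a divisor $D$ given in advance. It then shows, by Horikawa's deformation theory, that $D$ is a minimal supporting divisor of the deformation. The rank of $\cK$ comes from the Clifford index estimate of \cite{BGN18}. The bound on $\cU$ comes from lifting flat sections to closed forms \cite{PT20} and applying the tubular Castelnuovo--de Franchis theorem of \cite{GST19}.

None of these steps is needed here. We differentiate a family of holomorphic forms $h\,dx$ with respect to the parameter, keeping the coordinate $x$ of $\bP^1$ fixed. This is the computation behind Rauch's variational formula \cite{Rau59} (see \cite[Section 2.3]{KK04}), but we use the whole Laurent series of the derivative. Its polar term determines $\cK$. The remaining terms show that, for a flat section, $h$ takes the same values on the two sheets meeting at a moving ramification point. For a simple covering this forces the form to come from $\bP^1$, so it vanishes. This is an explicit instance of the principle, due to \cite{Gon16,GST19}, that in the presence of a rigid supporting divisor flat forms are pulled back from a fixed curve. Finally, there is no need to prescribe the ramification: any simple covering has a rigid divisor of the required degree among its ramification points. Beyond Riemann--Roch and semicontinuity, we quote only the Riemann existence theorem and semistable reduction, both of which also enter in \cite{GT21}.

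Section \ref{sec:rauch} contains the local computation and Section \ref{sec:rigid} derives the two ranks from it. The algebraic families are constructed in Section \ref{sec:families}, and Section \ref{sec:proof} concludes.

\section{Rauch's variational formula and moving branch points}\label{sec:rauch}

A finite morphism from a smooth connected projective curve to $\bP^1$ is a \emph{simple covering} if no fibre contains a divisor of the form $3p$ or $2p+2p'$. Over each branch point there is then exactly one ramification point, and it has index $2$.

Given distinct points $q_1,\ldots,q_m\in\bC$ and an integer $1\leq d\leq m$, we translate the first $d$ points and leave the others in place:
\begin{equation}\label{eq:motion}
q_i(t)=q_i+\varepsilon_it,\qquad\text{where }\varepsilon_i=1\text{ for }i\leq d\text{ and }\varepsilon_i=0\text{ for }i>d.
\end{equation}
Let $T\subseteq\bC$ be the set of $t$ for which the $q_i(t)$ are distinct. It contains $0$ and has finite complement.

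\begin{definition}\label{df:moving}
Let $f\colon\cC\to\Delta$ be a smooth family of projective curves $C_t$ of genus $g$ over a disk $\Delta\subseteq T$. We say that $f$ is \emph{obtained by moving $q_1,\ldots,q_d$} if there is a holomorphic map $x\colon\cC\to\bP^1$ such that
\begin{enumerate}
\item on each $C_t$ it restricts to a simple covering with branch points $q_1(t),\ldots,q_m(t)$;
\item around the ramification point $p_i(t)$ over $q_i(t)$ there are coordinates $(t,z)$ on $\cC$ with $x=q_i(t)+z^2$.
\end{enumerate}
We call $D_t=p_1(t)+\ldots+p_d(t)$ the \emph{moving divisor}, and set $C_t^*=C_t\setminus\{p_1(t),\ldots,p_m(t)\}$.
\end{definition}

Let $\alpha=(\alpha_t)_{t\in\Delta}$ be a section of $f_*\omega_f$ for such a family, and write $\alpha=h\,dx$ with $h$ meromorphic on $\cC$. Away from the ramification points, $(t,x)$ is a system of local coordinates (over $\infty$ one uses $(t,1/x)$). Differentiating the coefficient of $\alpha$ with respect to $t$ in these coordinates gives on each $C_t^*$ a holomorphic form
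$$\dot\alpha_t=\frac{\partial h}{\partial t}\Big|_{x}\,dx.$$

\begin{lemma}\label{lem:rauch}
The forms $\dot\alpha_t$ have the following properties.
\begin{enumerate}
\item For every loop $\gamma$ in $C_t^*$, the period of the class $(\nabla_{\partial/\partial t}\alpha)(t)\in H^1(C_t,\bC)$ along $\gamma$ is $\int_\gamma\dot\alpha_t$.
\item The form $\dot\alpha_t$ is holomorphic off $D_t$ and has at most double poles on $D_t$. It is holomorphic on all of $C_t$ if and only if $\alpha_t$ vanishes on $D_t$.
\item If $\dot\alpha_t=0$ for all $t$, then $h$ is an even function of $z$ around $p_1(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(f,x)$ is a local isomorphism along $\gamma$, we can deform $\gamma$ to loops in the nearby fibres without changing its projection to $\bP^1$. Differentiation under the integral sign gives (1).

Around $p_i(t)$ we have $dx=2z\,dz$ on the fibres. As $\alpha$ is holomorphic,
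$$h=\sum_{k\geq-1}h_k(t)z^k$$
with holomorphic coefficients $h_k$, and $\alpha_t$ vanishes at $p_i(t)$ if and only if $h_{-1}(t)=0$. Differentiating $x=q_i(t)+z^2$ with $x$ fixed gives $\partial z/\partial t=-\varepsilon_i/(2z)$. Hence, setting $h_{-3}=h_{-2}=0$,
\begin{equation}\label{eq:laurent}
\dot\alpha=\sum_{k\geq-1}\Big(h_k'z^k-\frac{\varepsilon_ik}{2}h_kz^{k-2}\Big)\,2z\,dz
=\sum_{k\geq-1}\big(2h_{k-2}'-\varepsilon_ikh_k\big)z^{k-1}\,dz.
\end{equation}
The polar part of the last series is $\varepsilon_ih_{-1}z^{-2}dz$, which proves (2).

If $\dot\alpha$ vanishes identically, then \eqref{eq:laurent} for $i=1$ gives $kh_k=2h_{k-2}'$ for all $k\geq-1$. Starting from $h_{-3}=0$, we find successively that $h_{-1},h_1,h_3,\ldots$ vanish identically. This proves (3).
\end{proof}

\section{The case of rigid moving divisors}\label{sec:rigid}

When the moving divisor is rigid, conditions on the cohomology class $\nabla_{\partial/\partial t}\alpha$ become conditions on the form $\dot\alpha$ itself, and Lemma \ref{lem:rauch} determines both bundles.

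\begin{proposition}\label{prop:ranks}
Let $f\colon\cC\to\Delta$ be obtained by moving $q_1,\ldots,q_d$, and assume that $D_t$ is rigid for every $t\in\Delta$. Then $\rk\cK=g-d$ and $\cU=0$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a local section of $f_*\omega_f$ around $t$, and let $\eta$ be a holomorphic form on $C_t$. We claim that
\begin{equation}\label{eq:key}
(\nabla_{\partial/\partial t}\alpha)(t)=[\eta]\quad\Longleftrightarrow\quad\dot\alpha_t=\eta.
\end{equation}
Loops in $C_t^*$ generate the first homology of $C_t$. So by Lemma \ref{lem:rauch}(1) the left side holds if and only if $\dot\alpha_t-\eta=du$ for a holomorphic function $u$ on $C_t^*$. By Lemma \ref{lem:rauch}(2), such a function $u$ has at most simple poles on $D_t$ and extends holomorphically to the rest of $C_t$. It is constant because $D_t$ is rigid, and \eqref{eq:key} follows.

\emph{The kernel bundle.} By definition, $\theta_t(\alpha_t)=0$ means that $(\nabla_{\partial/\partial t}\alpha)(t)$ is the class of a holomorphic form. By \eqref{eq:key} this happens exactly when $\dot\alpha_t$ is holomorphic, that is, when $\alpha_t$ vanishes on $D_t$. Thus for every $t$
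$$\ker\theta_t=H^0(C_t,\omega_{C_t}(-D_t)),$$
and this space has dimension $g-d$ by Riemann--Roch.

\emph{The flat bundle.} Suppose that $\nabla\alpha=0$. Then $\dot\alpha$ vanishes identically by \eqref{eq:key}. Fix $t$ and regard $x$ and $h$ as rational functions on $C_t$. Both are even in $z$ around $p_1(t)$, by Lemma \ref{lem:rauch}(3). Let $C'$ be the smooth projective curve with function field $\bC(x,h)$, so that $x$ factors as
$$C_t\stackrel{\varphi}{\longrightarrow}C'\stackrel{\psi}{\longrightarrow}\bP^1.$$
Every function in $\bC(x,h)$ is even in $z$, so $\varphi(z)=\varphi(-z)$ and $\deg\varphi\geq2$. If $\psi$ were ramified at a point $y$, a fibre of $x$ would contain $2\varphi^*y$, hence a divisor $2p+2p'$. This is impossible because $x$ is simple. So $\psi$ is unramified, and it is an isomorphism since $\bP^1$ is simply connected.

Therefore $h\in\bC(x)$, and $\alpha_t=h\,dx$ is the pull-back of a rational form on $\bP^1$. A pole of that form would give a pole of $\alpha_t$. So that form is holomorphic on $\bP^1$, and $\alpha_t=0$.
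\end{proof}

\section{Algebraic families of simple coverings of $\bP^1$}\label{sec:families}

It remains to find such a family through a given curve, over an algebraic base. Both the existence of simple coverings and their algebraic variation with the branch points belong to the classical theory of Hurwitz spaces (see \cite{Ful69}). We include the arguments for completeness.

\begin{lemma}\label{lem:covering}
Let $C$ be a smooth projective curve of genus $g\geq2$ and let $1\leq d\leq g$. Then $C$ admits a simple covering $C\to\bP^1$, and every such covering has $d$ distinct ramification points whose sum is rigid.
\end{lemma}

\begin{proof}
Take a line bundle $L$ of degree $2g+3$. By Riemann--Roch, every effective divisor of degree $e\leq4$ imposes $e$ independent conditions on $|L|$. So $|L|$ has no base points, and its members containing some $3p$, respectively some $2p+2p'$, form a closed subset of codimension at least $3-1=2$, respectively $4-2=2$. A general pencil in $|L|$ has no base points and misses both subsets. It therefore defines a simple covering.

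A simple covering of degree $n$ has $2g-2+2n>2g-2$ ramification points, so no non-zero holomorphic form vanishes at all of them. The evaluations at these points thus span $H^0(C,\omega_C)^\vee$, and we can pick $d$ that are linearly independent. The sum $D$ of the corresponding points has $h^0(\omega_C(-D))=g-d$, which by Riemann--Roch means $h^0(\cO_C(D))=1$.
\end{proof}

We use the Riemann existence theorem in the following form: a finite topological covering of a smooth complex algebraic variety is, in a unique way, a finite \'etale morphism of varieties \cite[Expos\'e XII, Th\'eor\`eme 5.1]{SGA1}.

\begin{lemma}\label{lem:family}
Let $C\to\bP^1$ be a simple covering of degree $n$ with branch points $q_1,\ldots,q_m\in\bC$, and let $1\leq d\leq m$. Then there are a connected finite \'etale covering $t\colon B^\circ\to T$, a point $o\in B^\circ$ over $0$, a smooth projective family of curves $\cC^\circ\to B^\circ$ and a morphism $x\colon\cC^\circ\to\bP^1$ which satisfy Definition \ref{df:moving} locally on $B^\circ$ and restrict over $o$ to the given covering.
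\end{lemma}

\begin{proof}
Let $W\subset T\times\bP^1$ be the complement of the $m$ disjoint curves $x=q_i(t)$. It is a topological fibre bundle over $T$ with the section $x=\infty$. With base point $(0,\infty)$ we thus have
$$\pi_1(W)=F\rtimes\pi_1(T),\qquad F=\pi_1(\bP^1\setminus\{q_1,\ldots,q_m\}).$$
The given covering corresponds to a subgroup $H\subset F$ of index $n$. Being finitely generated, $F$ has only finitely many subgroups of index $n$. So the subgroup $G\subseteq\pi_1(T)$ of elements normalizing $H$ has finite index. Let $(B^\circ,o)\to(T,0)$ be the covering defined by $G$. Then $W\times_TB^\circ$ has fundamental group $F\rtimes G$, and the subgroup $H\rtimes G$ defines a covering $W'\to W\times_TB^\circ$ of degree $n$, whose restriction over $o$ is the one given by $H$. Both $B^\circ$ and $W'$ are algebraic by the Riemann existence theorem. Let $\cC^\circ$ be the normalization of $B^\circ\times\bP^1$ in the function field of $W'$. It is finite over $B^\circ\times\bP^1$, hence projective over $B^\circ$.

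The local monodromy of $W'$ around the connected curve $x=q_i(t)$ in $B^\circ\times\bP^1$ is a transposition, because this is so over $o$. Over a small bidisk around a point of that curve, $\cC^\circ$ therefore consists of $n-2$ unramified sheets and the double sheet $z^2=x-q_i(t)$. This shows that $\cC^\circ\to B^\circ$ is smooth, that its fibre over $o$ is $C$ with the given covering, and that both conditions of Definition \ref{df:moving} hold.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $d=g-r$, so that $1\leq d\leq g$. By Lemma \ref{lem:covering}, choose a simple covering $C\to\bP^1$ and number its ramification points so that $p_1+\ldots+p_d$ is rigid. Choose the coordinate of $\bP^1$ so that $\infty$ is not a branch point, and let $\cC^\circ\to B^\circ$ be the family of Lemma \ref{lem:family}. By semicontinuity, its moving divisor is rigid over a neighbourhood $V$ of $o$.

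By semistable reduction \cite{DM69}, there are a smooth connected projective curve $B$, a finite morphism $\sigma$ from $B$ onto the smooth completion of $B^\circ$, and a semistable family $f\colon\cC\to B$ which over $\sigma^{-1}(B^\circ)$ is the pull-back of $\cC^\circ$. Its fibre at any point of $\sigma^{-1}(o)$ is $C$.

Take a disk in $\sigma^{-1}(V)$ on which $t\circ\sigma$ is a coordinate. Proposition \ref{prop:ranks} applies over this disk and gives $\rk\cK=g-d=r$ and $\cU=0$. Since $r<g$, the Higgs field is not zero, so $f$ is not isotrivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} with $r=g-d$. The Higgs field has generic rank $g-r=d$, and since $\cU=0$ the Fujita decomposition reads $f_*\omega_f=\cA$.
\end{proof}

\end{document}
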